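# Exponential relaxation of large weak solutions of the three-dimensional Navier–Stokes–Vlasov–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Navier–Stokes–Vlasov–Fokker–Planck system. We prove that every finite-energy weak solution satisfying the strong energy inequality converges exponentially to equilibrium. The fluid may be incompressible, or compressible with any γ > 3/2. The domain may be the torus, or any smooth bounded domain with specular reflection. No smallness, pointwise density bound or higher moment is assumed, and the rate is independent of the size of the energy.

## 1. Introduction

Let Ω be $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, or a smooth bounded connected domain in $\mathbb R^3$ with outer normal ν. The particle distribution $F(t,x,v)$, fluid density $n$ and fluid velocity $u$ solve

$$
\begin{aligned}
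&\partial_tF+v\cdot\nabla_xF=\operatorname{div}_vJ,\qquad J=\nabla_vF+(v-u)F,\\
&\partial_tn+\operatorname{div}(nu)=0,\\
&\partial_t(nu)+\operatorname{div}(nu\otimes u)+\nabla p=\operatorname{div}\mathbb S+j-\rho u .
\end{aligned}\tag{1.1}
$$

Here $\rho=\int F\,dv$, $j=\int vF\,dv$, and $\mathbb S=\mu(\nabla u+\nabla u^T)+\mu'(\operatorname{div}u)\mathrm{Id}$, with $\mu>0$ and $2\mu+3\mu'\ge0$.

In the *compressible* case $p=n^\gamma$ with $\gamma>3/2$. In the *incompressible* case $n$ is a positive constant and $\operatorname{div}u=0$. On ∂Ω we impose $u=0$ and specular reflection, $F(v)=F(v-2(v\cdot\nu)\nu)$.

### Previous results

Mellet and Vasseur [2] constructed global weak solutions with large data for γ > 3/2 in bounded domains. The following was known about relaxation to the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

* **Small data.** Exponential decay on the torus is due to Goudon, He, Moussa and Zhang [3] for incompressible fluids, and to Chae, Kang and Lee [4] for compressible fluids. Li, Mu and Wang [1] treated density-dependent friction.
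* **Large data, low dimension.** Convergence was proved by He [5] for smooth incompressible solutions in two dimensions, and by Li and Shou [6] for a one-dimensional compressible model.
* **Large data, three dimensions.** Dechicha and Hmidi [7] recently obtained the first convergence result for weak solutions. It gives qualitative convergence in $L^1\times L^2$, for the incompressible system on the torus.
* **Mollified drag.** Choi and Shvydkoy [8] proved exponential relaxation for a periodic compressible model with locally averaged drag. In three dimensions their result is conditional on regularity and on uniform bounds for the fluid density and its inverse.

To our knowledge, no rate was known for large solutions of (1.1). For compressible fluids, and in bounded domains, convergence itself was open.

### Weak solutions

A bar denotes the mean over Ω. Put $\Psi(y|y')=y\log(y/y')-y+y'$ and

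$$
h=\int\Psi(F|\bar\rho M)\,dv,\qquad \delta=\int\frac{|J|^2}{F}\,dv,\qquad
\Pi(n)=\frac{n^\gamma-\bar n^\gamma-\gamma\bar n^{\gamma-1}(n-\bar n)}{\gamma-1}.
$$

In the incompressible case Π = 0. The relative free energy and its dissipation are

$$
H=\int_\Omega\Big(h+\tfrac12n|u|^2+\Pi(n)\Big),\qquad D=\int_\Omega(\mathbb S:\nabla u+\delta).
$$

**Definition.** A *weak solution of energy at most $E$* is a triple $(F,n,u)$ with the following properties.

**(W1)** $F,n\ge0$, and $\bar\rho,\bar n$ are positive constants. On the torus, $\int(nu+j)=0$; a Galilean transformation achieves this. For each $T$ we have $u\in L^2(0,T;H^1)$, $u|_{\partial\Omega}=0$ and $\nabla_v\sqrt F\in L^2(0,T;L^2_{x,v})$. Moreover
$$H(t)+\int_0^tD\le E\quad\text{for a.e. }t>0 .$$

**(W2)** The fluid equations hold in distributions. The continuity equation is renormalized: for smooth τ with τ′ compactly supported,
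$$\partial_t\tau(n)+\operatorname{div}(\tau(n)u)+(n\tau'(n)-\tau(n))\operatorname{div}u=0$$
against test functions in $C_c^\infty((0,\infty)\times\overline\Omega)$.

**(W3)** $F$ has a measurable specular trace $F_b$, and the renormalized Green formula holds:
$$
\iiint\Big[\beta(F)(\partial_t+v\cdot\nabla_x)\varphi-J\cdot\nabla_v(\beta'(F)\varphi)\Big]
=\int\!\!\int_{\partial\Omega}\!\int\beta(F_b)\,\varphi\,v\cdot\nu .\tag{1.2}
$$
Here $\beta\in C^\infty([0,\infty))$ has compactly supported derivative, and $\varphi\in C_c^\infty((0,\infty)\times\overline\Omega\times\mathbb R^3)$. On the torus the right side is absent.

The *strong energy inequality* is
$$H'+D\le0\quad\text{in }\mathcal D'(0,\infty).\tag{SE}$$
It is the usual admissibility condition for finite-energy solutions [8, 9]. Existence theorems often record only the inequality in (W1), so we treat both cases. Section 7 comments on these hypotheses.

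### Results

All constants may depend on $\Omega,\gamma,\mu,\mu',\bar\rho,\bar n$.

**Theorem 1.** *There is $\kappa>0$, and for each $E$ a constant $C_E$, such that every weak solution of energy at most $E$ has the following properties.*

*(a) $\int_0^\infty H\,dt\le C_E$, and $\int_\Omega h(t)\to0$ as $t\to\infty$.*

*(b) If (SE) holds, then*
$$H(t)\le C_E\,e^{-\kappa t}H(0+)\quad\text{for a.e. }t>0 .$$

By Pinsker's inequality and the convexity of Π, part (b) gives
$$\|F-\bar\rho M\|_{L^1}^2+\int n|u|^2+\|n-\bar n\|_{L^\gamma}^{\max(2,\gamma)}\le C_Ee^{-\kappa t}.$$
Vacuum is allowed in both phases, and γ covers the whole range of [2]. The theorem follows from a time-averaged entropy–dissipation inequality, which does not need (SE).

**Theorem 2.** *For all $E,\varepsilon>0$ there is $C_{E,\varepsilon}$ such that every weak solution of energy at most $E$ satisfies*
$$\int_{t+2}^{t+3}H\le\varepsilon\int_t^{t+5}H+C_{E,\varepsilon}\int_t^{t+5}D\qquad(t\ge0).$$

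### Method

We use the mechanism of [1], which builds on work of Kawashima, Guo and Carrillo–Duan–Moussa. The dissipation controls the microscopic part of $F$, the relative velocity and $\nabla u$. Two interaction functionals, each pairing a momentum with a density gradient, then recover the two densities.

In [1] this is done for small $H^4$ perturbations. We apply it to truncations of $F$ and $n$, for which smallness is unnecessary. We use negative-order forms of the functionals, as in [10] for linear kinetic equations and in [11] for the fluid alone.

The new obstacle is the term $\int\rho|u|^2$. Sobolev's inequality bounds it by viscosity when $\rho\in L^{3/2}$, but the free energy gives only $\rho\in L\log L$. A small, dense, fast cloud carrying the fluid with it might therefore dissipate very little.

We exclude this by applying Serre's compensated integrability [12] to each dyadic level of $F$ in each dyadic velocity shell. Serre's inequality has been used for Vlasov–Poisson densities in [12, 13]. The level-by-level gradient estimate is in the spirit of Boccardo and Gallouët's $L^1$ theory.

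## 2. Preliminaries

To prove Theorem 2, translate time and set
$$I=(0,5),\quad I'=(1,4),\quad I''=(2,3),\qquad \mathcal D=\int_ID,\qquad S=\int_I(H+D)\le6E .$$
From now on $C$ may also depend on $E$, but never on the solution.

We call a function $X(t)\ge0$ **controlled** if
$$\int_{I'}X\le\varepsilon S+C_\varepsilon\mathcal D\qquad\text{for every }\varepsilon>0 .$$
For example, $D$, $\sqrt{HD}$ and $\|\nabla u\|_2^2$ are controlled.

### Elementary bounds

Write $\langle v\rangle=(1+|v|^2)^{1/2}$. Young's inequality $Fy\le\Psi(F|\bar\rho M)+\bar\rho Me^y$ with $y=|v|^2/4$, and the bound on Π, give
$$\iint\langle v\rangle^2F+\|n\|_\gamma\le C.\tag{2.1}$$

Expanding the square gives $\delta=4\int|\nabla_v\sqrt F|^2dv+\int|v-u|^2F\,dv-6\rho$. Also $j-\rho u=\int J\,dv$. Hence
$$\int|v-u|^2F\,dv\le\delta+6\rho,\qquad|j-\rho u|^2\le\rho\delta.\tag{2.2}$$

The macro–micro splitting of the entropy is
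$$h=\Psi(\rho|\bar\rho)+h_\perp,\qquad h_\perp=\int\Psi(F|\rho M)\,dv .$$
The Gaussian logarithmic Sobolev inequality gives $h_\perp\le\frac12\int|J+uF|^2/F\,dv$. Nonnegativity of the entropy relative to $\rho M(v-j/\rho)$ gives $|j|^2\le2\rho h_\perp$. Therefore
$$h_\perp\le\delta+\rho|u|^2,\qquad\rho|u|^2\le4h+2\delta.\tag{2.3}$$

Let $\lambda_0=e^2\bar\rho$. Where $F>\lambda_0$ we have $\Psi(F|\bar\rho M)\ge F(1+|v|^2/2)$. Also $h\ge\Psi(\rho|\bar\rho)$. Thus, for $L\ge\lambda_0$,
$$\int_{\{F>\lambda_0\}}\langle v\rangle^2F\,dv\le2h,\qquad
\int_{\{\rho>L\}}\rho\,dx\le\frac{H}{\log(L/\bar\rho)-1}.\tag{2.4}$$

We also use $(\sqrt y-\sqrt{y'})^2\le\Psi(y|y')\le(y-y')^2/y'$ and the standard interpolation inequality
$$\Big(\int G\,dv\Big)^{5/3}\le C\lambda^{2/3}\int|v|^2G\,dv\qquad(0\le G\le\lambda).\tag{2.5}$$

Denote the Fokker–Planck term in (1.2) by $Q_\beta[\varphi]=-\int J\cdot\nabla_v(\beta'(F)\varphi)\,dv$. Integration by parts in $v$ gives
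$$
Q_\beta[\varphi]=\int\Big\{\beta(F)\big[\Delta_v\varphi+(u-v)\cdot\nabla_v\varphi\big]
+\big[3(F\beta'(F)-\beta(F))-\beta''(F)|\nabla_vF|^2\big]\varphi\Big\}dv.\tag{2.6}
$$
The boundary term in (1.2) vanishes whenever φ is invariant under specular reflection.

### Serre's inequality

**Theorem** (Serre [12]). *Let $T$ be an integrable, compactly supported field of positive semidefinite symmetric $4\times4$ matrices on $\mathbb R^4$. If its row-wise divergence is a finite measure, then*
$$\int(\det T)^{1/3}\le C\|\operatorname{Div}T\|_{\mathcal M}^{4/3}.$$

Index the coordinates $(t,x)$ by $0,\dots,3$. Suppose $(\operatorname{Div}T)_0$ has mass at most $N_0$, and the other components have mass at most $N_1$. Apply the theorem to $P\,T(t/s,x)P$, where $P=\operatorname{diag}(s,1,1,1)$. This gives
$$s^{5/3}\int(\det T)^{1/3}\le C(s^2N_0+sN_1)^{4/3}.$$
Choosing $s=N_1/N_0$, we obtain
$$\int(\det T)^{1/3}\le CN_0^{1/3}N_1.\tag{2.7}$$

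## 3. Level sets of F

Let $\lambda_1=4\lambda_0$. The indices $R$ and λ run over $\{1,2,4,\dots\}$ and $\{\lambda_1,2\lambda_1,4\lambda_1,\dots\}$ respectively. Define
$$
r_{\lambda,R}(t,x)=\lambda\,\big|\{v:\ R\le\langle v\rangle<2R,\ F>\lambda\}\big|,
$$
$$
m_R=\int_I\iint_{\{R/2\le\langle v\rangle\le4R,\ F>\lambda_0\}}F\Big(1+\frac{|u|}R\Big).
$$
By (2.3) and (2.4),
$$\sum_RR^2m_R\le CS.\tag{3.1}$$
If $m_R=0$ then $r_{\lambda,R}=0$, and we omit such $R$.

**Lemma 3.** *Let $z=z_{\lambda,R}=\lambda/(m_RR^6)$. Then*
$$\|r_{\lambda,R}\|_{L^1(I'\times\Omega)}\le Cm_Rz^{-2/15},\qquad
\|r_{\lambda,R}\|_{L^2(I';L^{6/5})}\le CRm_Rz^{1/9}.$$

*Proof.* Write $r=r_{\lambda,R}$ and $m=m_R$. Fix cutoffs $\zeta\in C_c^\infty(I)$ and $\chi\in C_c^\infty(1/2,4)$ with values in $[0,1]$, equal to 1 on $I'$ and on $[1,2]$ respectively. Put $w=\zeta(t)\chi(\langle v\rangle/R)$. Then $|\nabla_v^kw|\le CR^{-k}$ for $k\le2$.

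**Step 1: the velocity gradient on one level.** Fix a smooth nondecreasing ω that vanishes on $[0,1/4]$, has $\omega'\ge1$ on $[1/2,1]$, and is constant on $[2,\infty)$. For $K>\lambda$, define $B$ by
$$B(0)=0,\qquad B'(y)=\omega(y/\lambda)-\omega(y/K).$$
Then $|B(y)|+|yB'(y)|\le Cy\mathbf 1_{y>\lambda_0}$. Use (1.2) and (2.6) with $\beta=B$ and $\varphi=w$. There is no boundary term, so
$$\frac1\lambda\iiint w\,\omega'(F/\lambda)|\nabla_vF|^2\le Cm+C\int_I\iint_{\{F>K/4\}}|\nabla_v\sqrt F|^2 .$$
Letting $K\to\infty$ gives
$$\iiint w\,|\nabla_vF|^2\mathbf 1_{\{\lambda/2\le F\le\lambda\}}\le C\lambda m.\tag{3.2}$$

Now fix a smooth θ with values in $[0,1]$, equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty)$. Put
$$\beta(y)=\lambda\theta(y/\lambda),\qquad G=w\beta(F).$$
Then $0\le G\le\lambda$, and
$$|\beta(y)|+|y\beta'(y)|\le Cy\mathbf 1_{y>\lambda_0},\qquad|\beta''|\le C\lambda^{-1}\mathbf 1_{[\lambda/2,\lambda]}.\tag{3.3}$$
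Thus $\iiint G\le Cm$ and $\iiint|\nabla_vG|^2\le C\lambda m$. For $t\in I'$ we have $\|G\|_{L^6_v}^2\ge\lambda^{5/3}r^{1/3}$. Sobolev's inequality in $v$ therefore gives
$$\int_{I'}\int_\Omega r^{1/3}\le C\lambda^{-2/3}m.\tag{3.4}$$

**Step 2: the moment tensor.** Define
$$T(t,x)=\int\binom1v\otimes\binom1v\,G\,dv .$$
For $i=1,2,3$, let
$$\sigma_0=\int\beta(F)\partial_tw\,dv+Q_\beta[w],\qquad
\sigma_i=\int\beta(F)v_i\partial_tw\,dv+Q_\beta[v_iw].$$
By (2.6), (3.2) and (3.3),
$$\|\sigma_0\|_{L^1_{t,x}}\le Cm,\qquad\|\sigma_i\|_{L^1_{t,x}}\le CRm .$$
We claim that
$$\int_I\int_\Omega(\det T)^{1/3}\le CR^2m^{4/3}.\tag{3.5}$$

Suppose first that Ω is a bounded domain, and extend $T$ and the $\sigma$'s by zero. Specular symmetry gives
$$\int w\beta(F_b)\,v\,(v\cdot\nu)\,dv=\varpi\nu,\qquad\varpi=\int w\beta(F_b)(v\cdot\nu)^2dv\ge0 .$$
Testing (1.2) with $\eta(t,x)w$ and $\eta(t,x)v_iw$ shows that, in $\mathbb R^4$,
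$$(\operatorname{Div}T)_0=\sigma_0,\qquad(\operatorname{Div}T)_i=\sigma_i-\varpi\nu_i\,dt\,d\mathcal H^2|_{\partial\Omega}.$$
Pair the second identity with a smooth extension $\tilde\nu(x)$ of ν. Summing over $i,k\in\{1,2,3\}$,
$$\int_I\int_{\partial\Omega}\varpi=\int_I\int_\Omega(T_{ik}\partial_k\tilde\nu_i+\sigma_i\tilde\nu_i)\le CR^2m .$$
So (2.7) applies with $N_0=Cm$ and $N_1=CR^2m$, and gives (3.5).

On the torus, regard $T$ as periodic and apply (2.7) to $\xi(x/R)T$. Here $\xi\in C_c^\infty(\mathbb R^3)$ is nonnegative and equals 1 on $[0,1]^3$. The support of the cutoff meets at most $CR^3$ cells, and its gradient is $O(1/R)$. Since $|v|\le4R$ on the support of $G$, we may take $N_0=CR^3m$ and $N_1=CR^4m$. The cutoff equals 1 on $R^3$ cells, and (3.5) follows again.

**Step 3: the determinant controls the density.** Where $T_{00}>0$, we have $\det T=T_{00}\det\Sigma$, with Σ the centered second-moment matrix of $G$. A volume-preserving affine change of $v$ centers $G$ and makes Σ a multiple of the identity. Then (2.5) gives $(\det\Sigma)^{1/3}\ge c\lambda^{-2/3}T_{00}^{5/3}$, and hence
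$$(\det T)^{1/3}\ge c\lambda^{-2/3}T_{00}^2 .$$
On $I'$ we have $r\le T_{00}$. Moreover $\frac d{dt}\int_\Omega T_{00}=\int_\Omega\sigma_0$, and $T$ vanishes near $t=0$. Therefore
$$\int_{I'}\int_\Omega r^2\le C\lambda^{2/3}R^2m^{4/3},\qquad\|r\|_{L^\infty(I';L^1)}\le Cm.\tag{3.6}$$

**Step 4: interpolation.** By Hölder's inequality, (3.4) and (3.6),
$$\iint r\le\Big(\iint r^2\Big)^{2/5}\Big(\iint r^{1/3}\Big)^{3/5}\le Cm^{17/15}R^{4/5}\lambda^{-2/15}=Cmz^{-2/15}.$$
Since $\|r\|_{6/5}\le\|r\|_1^{2/3}\|r\|_2^{1/3}$, we also have
$$\|r\|_{L^2L^{6/5}}\le Cm^{2/3}\big(\lambda^{2/3}R^2m^{4/3}\big)^{1/6}=CRmz^{1/9}.\qquad\square$$

A first consequence is that very high levels carry little entropy.

**Lemma 4.** *For $\Lambda\ge\max(1,\lambda_1)$, let*
$$W_\Lambda(t)=\iint F\log_+\frac F{\Lambda\langle v\rangle^4}.$$
*Then $\int_{I'}W_\Lambda\le C\Lambda^{-1/15}S$.*

*Proof.* The integrand vanishes where $F\le\lambda_1$. On $\{R\le\langle v\rangle<2R,\ \lambda<F\le2\lambda\}$ it vanishes unless $2\lambda>R^4$. Since $\log_+y\le15y^{1/15}$, it is at most $C\lambda(\lambda/(\Lambda R^4))^{1/15}$ on that set.

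By (3.1), $R^2m_R\le C$, so $z_{\lambda,R}\ge c\lambda/R^4$. Lemma 3 now gives
$$\int_{I'}W_\Lambda\le C\Lambda^{-1/15}\sum_Rm_R\sum_{\lambda>R^4/2}(\lambda/R^4)^{-1/15}\le C\Lambda^{-1/15}S.\qquad\square$$

## 4. Control of the velocity

**Proposition 5.** *The following function is controlled:*
$$Y=D+\sqrt{HD}+\|u\|_{H^1}^2+\int_\Omega\rho|u|^2 .$$

*Proof.* Put
$$F_+=(F-\lambda_1)_+,\qquad\rho_+=\int F_+\,dv,\qquad\rho_-=\rho-\rho_+,\qquad g=\int\langle v\rangle F_+\,dv .$$
Then $\rho_+\le g$. By (2.1), (2.4) and (2.5),
$$\|\rho_-\|_{5/3}\le C,\qquad\int_\Omega\rho_+\le2H.\tag{4.1}$$

**Step 1.** *Let $U$ be a vector field such that $\|U\|_6^2$ is controlled and $\int_{I'}\int\rho|U|^2\le CS$. Then $\int g|U|$ is controlled.*

We have $F_+\le\sum_\lambda\lambda\mathbf 1_{\{F>\lambda\}}\le2F$. Decompose the middle sum into velocity shells. For $\Lambda\ge1$, let $F_1$ collect the terms with $z_{\lambda,R}\le\Lambda$, and let $F_2$ collect the rest. Summing the geometric series from Lemma 3, and using (3.1), gives
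$$\Big\|\int\langle v\rangle F_1\,dv\Big\|_{L^2(I';L^{6/5})}\le C\Lambda^{1/9}S,\qquad
\int_{I'}\iint\langle v\rangle^2F_2\le C\Lambda^{-2/15}S .$$
Apply Hölder's inequality to the $F_1$ term. Apply Cauchy–Schwarz and $F_2\le2F$ to the $F_2$ term. This yields
$$\int_{I'}\int g|U|\le C\Lambda^{1/9}S\,\|U\|_{L^2(I';L^6)}+C\Lambda^{-1/15}S .$$
Choose Λ large, and then use $S\le C\sqrt S$ and Young's inequality.

**Step 2.** *$\|u\|_{H^1}^2$ is controlled.*

In a bounded domain this is Poincaré's inequality. On the torus let $U=u-\bar u$, so that $\|U\|_6^2\le CD$. From $\bar n\bar u=\int nu-\int nU$ we get
$$|\bar u|\le C\sqrt H+C\sqrt D.\tag{4.2}$$
By (2.3) and (4.2), Step 1 applies to $U$. Hence $Z=\int g|U|$ is controlled.

The total momentum vanishes, so
$$(\bar n+\bar\rho)\bar u=-\int(n+\rho)U+\int(\rho u-j).$$
By (2.1), (2.2) and (4.1), this gives $|\bar u|\le C\sqrt D+CZ$. Combining it with (4.2) and $H\le E$, we obtain $|\bar u|\le C\sqrt D+C\min(1,Z)$. Therefore $|\bar u|^2\le C(D+Z)$, which is controlled.

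**Step 3.** *$\int\rho|u|^2$ is controlled.*

Where $\rho_+>\rho_-$ we have $\rho\le2\rho_+$, and (2.2) gives
$$\rho_+|u|\le\int(|v|+|v-u|)F_+\,dv\le g+\sqrt{\rho_+(\delta+12\rho_+)}\le5g+\sqrt{\rho_+\delta}.$$
Multiplying by $|u|$ and absorbing the last term gives $\rho_+|u|^2\le10g|u|+\delta$ there. Elsewhere $\rho\le2\rho_-$. So almost everywhere
$$\rho|u|^2\le2\rho_-|u|^2+20g|u|+2\delta .$$
The first term has integral at most $C\|u\|_6^2$, by (4.1). The integral of the second is controlled by Step 1 with $U=u$, using Step 2 and (2.3). ∎

In particular, (2.1) and (2.3) give
$$\int_\Omega(h_\perp+n|u|^2)\le CY.\tag{4.3}$$

## 5. The two interaction functionals

We use the following observation twice. Let $X\ge0$ be integrable on $I'$. Then
$$\mathcal K'+cX\le CY\ \text{ in }\mathcal D'(I')\quad\text{and}\quad\mathcal K^2\le CXY
\qquad\Longrightarrow\qquad\int_{I''}X\le C'\int_{I'}Y.\tag{5.1}$$
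To see this, test with $\zeta^2$, where $\zeta\in C_c^\infty(I')$ equals 1 on $I''$. Then absorb $2|\zeta\zeta'\mathcal K|$ by Young's inequality.

### The particle density

Fix $L\ge\lambda_0$. Choose a smooth β with $\beta(y)=y$ on $[0,L]$, $0\le\beta'\le1$, and $\beta'=0$ on $[2L,\infty)$. Fix a radial $\psi\ge0$ in $C_c^\infty(\mathbb R^3)$ such that $\psi_0=|v|^2\psi/3$ satisfies $\int\psi_0M=1$. Define the truncated moments
$$(a,\ b,\ \tilde b,\ \Gamma)=\int\beta(F)\,\big(\psi_0,\ v\psi,\ v\psi_0,\ v\otimes v\,\psi-\psi_0\mathrm{Id}\big)\,dv .$$
They are bounded by $C_L$. Also put $A(\rho)=\int\beta(\rho M)\psi_0\,dv$. Then
$$0\le A(\rho)\le\rho,\qquad A(\rho)=\rho\ \text{ for }\rho\le L.\tag{5.2}$$

The moments $b,\tilde b,\Gamma$ vanish when $F$ is replaced by the radial function $\rho M$. Moreover $|\beta(y)-\beta(y')|^2\le8L(\sqrt y-\sqrt{y'})^2$. Hence
$$\|(b,\tilde b,\Gamma,a-A(\rho))\|_2^2\le C_L\int h_\perp\le C_LY.\tag{5.3}$$

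**Lemma 6.** $\displaystyle\int_{I''}\|a-\bar a\|_2^2\le C_L\int_{I'}Y.$

*Proof.* Let η be a function and ϕ a vector field in $W^{1,4}(\Omega)$, with $\phi\cdot\nu=0$. By density we may test (1.2) with $\eta\psi_0$ and $(\phi\cdot v)\psi$, multiplied by functions of time. Both are invariant under specular reflection. Thus
$$
\begin{aligned}
\frac d{dt}\int a\eta&=\int(\tilde b\cdot\nabla\eta+s_0\eta),\\
\frac d{dt}\int b\cdot\phi&=\int(a\operatorname{div}\phi+\Gamma:\nabla\phi+s\cdot\phi),
\end{aligned}\tag{5.4}
$$
where $s_0=Q_\beta[\psi_0]$ and $s=Q_\beta[v\psi]$.

The integrals defining $s_0$ and $s$ involve only bounded $v$ and $F\le2L$. On that set $\int|J|^2dv\le2L\delta$ and $|\nabla_vF|\le|J|+C_L(1+|u|)$. Consequently
$$|s_0|+|s|\le C_L\big(\sqrt\delta+\delta+|u|^2\big).\tag{5.5}$$

Put $X=\|a-\bar a\|_2^2$. Let $q$ and π be the mean-zero solutions of
$$-\Delta q=a-\bar a,\quad\partial_\nu q=0;\qquad\int\nabla\pi\cdot\nabla\eta=\int b\cdot\nabla\eta\quad\text{for all }\eta\in H^1 .$$
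The $L^2$ and $L^4$ estimates for the Neumann problem and the Helmholtz projection give
$$\|\nabla q\|_{H^1}^2\le CX,\qquad\|\pi\|_{H^1}^2\le C_LY,\qquad\|\nabla q\|_{W^{1,4}}+\|\pi\|_{W^{1,4}}\le C_L .$$
In particular $\nabla q$ and π are bounded.

The first interaction functional is
$$\mathcal K=\int b\cdot\nabla q=\int a\pi .$$
It is bilinear in $(a,b)$. Mollify (5.4) in time, apply the product rule, and remove the mollification. The $L^1$ source terms pass to the limit because $\nabla q$ and π are bounded. We obtain
$$\mathcal K'=-X+\int\big(\Gamma:\nabla^2q+s\cdot\nabla q+\tilde b\cdot\nabla\pi+s_0\pi\big).$$
Use (5.3) for the terms with Γ and $\tilde b$. In (5.5), pair $\sqrt\delta$ with $L^2$ norms and $\delta+|u|^2$ with $L^\infty$ norms. This gives
$$\mathcal K'\le-X+C_L\sqrt{XY}+C_LY\le-\tfrac12X+C_LY .$$
Since $\mathcal K^2\le C_LXY$, (5.1) applies. ∎

### The fluid density

**Lemma 7.** $\displaystyle\int_{I''}\int_\Omega\Pi(n)\le C\int_{I'}Y.$

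*Proof.* Only the compressible case needs proof. We use the Bogovskii operator $\mathcal B$ [9, 14], a linear right inverse of the divergence on mean-zero functions. It has three properties:

* it maps $L^k$ boundedly to $W^{1,k}_0$ for $1<k<\infty$;
* it maps $C_c^\infty$ to $C_c^\infty$;
* $\|\mathcal B\operatorname{div}V\|_6\le C\|V\|_6$ whenever $V\in L^6$, $\operatorname{div}V\in L^2$ and $V\cdot\nu=0$.

On the torus take $\mathcal B=\nabla\Delta^{-1}$.

Let τ be a truncation like β above, with $L$ replaced by $2\bar n$. Examining $y\le2\bar n$ and $y\ge2\bar n$ separately shows that
$$c(\tau(y)-\bar n)^2\le\Pi(y)\le C(y^\gamma-\bar n^\gamma)(\tau(y)-\bar n).\tag{5.6}$$
Write τ for $\tau(n)$, and put
$$X=\int\Pi(n),\qquad\phi=-\mathcal B[\tau-\bar\tau],\qquad\mathcal K=\int nu\cdot\phi .$$
Then $\|\phi\|_{H^1}^2\le CX$ and $\|\phi\|_{W^{1,k}}\le C_k$ for all finite $k$. In particular ϕ is bounded, as is $\operatorname{div}\phi$.

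Let $f=(n\tau'(n)-\tau)\operatorname{div}u$. By (W2), the identity
$$\partial_t\phi=\mathcal B\operatorname{div}(\tau u)+\mathcal B[f-\bar f]$$
holds after mollification in time. Hence $\|\partial_t\phi\|_6\le C\|u\|_{H^1}$.

Any bounded mean-zero function is an a.e. limit of uniformly bounded mean-zero functions in $C_c^\infty$. Its image under $\mathcal B$ is therefore an admissible test field in the momentum equation, even though $p$ is only known to be integrable. Mollifying in time as before, we obtain
$$\mathcal K'=\int\Big(n^\gamma\operatorname{div}\phi+nu\cdot\partial_t\phi+nu\otimes u:\nabla\phi-\mathbb S:\nabla\phi+(j-\rho u)\cdot\phi\Big).$$

We have $\bar\tau\le\bar n$, and $\int(n^\gamma-\bar n^\gamma)\ge0$ by Jensen's inequality. So by (5.6) the pressure term equals
$$-\int(n^\gamma-\bar n^\gamma)(\tau-\bar n)-(\bar n-\bar\tau)\int(n^\gamma-\bar n^\gamma)\le-cX .$$

Since γ > 3/2, we can define $k<\infty$ by $1/k=2/3-1/\gamma$. The next two terms are at most
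$$\|n\|_{3/2}\|u\|_6\|\partial_t\phi\|_6+\|n\|_\gamma\|u\|_6^2\|\nabla\phi\|_k\le CY .$$
The viscous term is at most $C\sqrt{XY}$. By (2.2) and (4.1), the drag term is at most
$$\sqrt D\Big(\|\rho_-\|_{3/2}\|\phi\|_6^2+\|\phi\|_\infty^2\int\rho_+\Big)^{1/2}\le C\sqrt{DH}\le CY .$$

Thus $\mathcal K'+cX\le CY$. Finally $|\mathcal K|\le\|n\|_{3/2}\|u\|_6\|\phi\|_6\le C\sqrt{XY}$, so (5.1) applies. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

Let $\Lambda\ge\max(1,\lambda_1)$ and $L\ge\lambda_0$. Where $\rho>L$,
$$h\le\int F\log\frac F{\bar\rho M}\,dv\le\int F\log_+\frac F{\Lambda\langle v\rangle^4}\,dv+C_\Lambda\int\langle v\rangle^2F\,dv .$$
By (2.2), the last integral is at most $13\rho+2\delta+2\rho|u|^2$.

Where $\rho\le L$, (5.2) gives $h\le h_\perp+(A(\rho)-\bar\rho)^2/\bar\rho$. It also gives
$$0\le\bar\rho-\overline{A(\rho)}\le|\Omega|^{-1}\int_{\{\rho>L\}}\rho\le\bar\rho .$$
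Together with (5.3), this implies
$$\|A(\rho)-\bar\rho\|_2^2\le C\|a-\bar a\|_2^2+C_LY+C\int_{\{\rho>L\}}\rho ,$$
where $C$ does not depend on $L$.

Combining these bounds with (2.4) and (4.3), we find
$$H\le W_\Lambda+\frac{C_\Lambda H}{\log(L/\bar\rho)-1}+C\|a-\bar a\|_2^2+\int\Pi(n)+C_{\Lambda,L}Y .$$
Integrate over $I''$ and apply Lemmas 4, 6 and 7:
$$\int_{I''}H\le\Big(C\Lambda^{-1/15}+\frac{C_\Lambda}{\log(L/\bar\rho)-1}\Big)S+C_{\Lambda,L}\int_{I'}Y .$$

Choose first Λ and then $L$ so that the bracket is at most ε/2. With these fixed, Proposition 5 bounds the last term by $\varepsilon S/2+C_\varepsilon\mathcal D$. Since $S=\int_IH+\mathcal D$, the theorem follows. ∎

### Proof of Theorem 1(b)

By (SE), $H$ has a nonincreasing right-continuous representative, with $H(t)+\int_s^tD\le H(s)$ for $0\le s\le t$. Theorem 2 with ε = 1/10 gives
$$H(t+5)\le\int_{t+2}^{t+3}H\le\tfrac12H(t)+C\big(H(t)-H(t+5)\big).$$
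Hence
$$H(t+5)\le\vartheta_EH(t),\qquad\vartheta_E=\frac{C+1/2}{C+1}<1 .$$
In particular $H\le1$ after a time that depends only on $E$. From that time on, the solution is a weak solution of energy at most 1, so $\vartheta_E$ can be replaced by $\vartheta_1$. This proves (b) with $\kappa=-\frac15\log\vartheta_1$. ∎

### Proof of Theorem 1(a)

Sum Theorem 2, with ε = 1/10, over $t=0,\dots,N$:
$$\int_2^{N+3}H\le\tfrac12\int_0^{N+5}H+CE\le\tfrac12\int_2^{N+3}H+(C+2)E .$$
Thus $\int_0^\infty H\le C_E$.

For the pointwise limit we need the kinetic entropy balance. Use (1.2) and (2.6) with test functions of $(t,|v|)$, for which there is no boundary term. The functions $F(\langle v\rangle^2+|u|^2+|\log F|)$ and $|\nabla_v\sqrt F|^2$ are integrable on bounded time intervals. This justifies the following limits by dominated convergence.

First let $\beta(y)\to y$, as in Step 1 of Lemma 3, and then let the velocity weight tend to $|v|^2/2$. This gives
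$$\frac d{dt}\iint\tfrac12|v|^2F=\iint F\,[(u-v)\cdot v+3].$$
Next let the velocity weight tend to 1, and then let $\beta(y)\to y\log y$, keeping $|y\beta''|\le C$ and $|\beta|\le Cy(1+|\log y|)$. This gives
$$\frac d{dt}\iint F\log F=\iint\big(3F-4|\nabla_v\sqrt F|^2\big).$$
Adding the two identities and using (2.2) and (2.3),
$$\frac d{dt}\int h=-\int\delta-\int(j-\rho u)\cdot u\le\frac14\int\rho|u|^2\le H+D.\tag{6.1}$$
So $\int h$ is nonnegative and integrable on $(0,\infty)$, and its derivative is bounded above by an integrable function. Its continuous representative therefore tends to zero. ∎

## 7. Remarks on the hypotheses

These remarks are not used in the proofs.

**Renormalization.** Away from ∂Ω, and hence on the whole torus, (1.2) holds for every distributional solution satisfying (W1). To see this, mollify $F$ and $J$ by averaging their Galilean translates. This preserves the equation $(\partial_t+v\cdot\nabla_x)F=\operatorname{div}_vJ$. By Cauchy–Schwarz, the quadratic term in the chain rule is dominated by the mollification of $C(|J|^2+|\nabla_vF|^2)/F$, so it converges in $L^1$. At the boundary, (1.2) is the standard meaning of the trace [15].

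**The strong energy inequality.** By the identity in (6.1), (SE) is equivalent to the usual energy inequality for the fluid alone:
$$\frac d{dt}\int\big(\tfrac12n|u|^2+\Pi(n)\big)+\int\mathbb S:\nabla u\le\int(j-\rho u)\cdot u .$$
Thus (SE) imposes no additional condition on the kinetic equation.

**Scope.** The friction coefficient in (1.1) is constant, as in [2, 7]. We make no claim for the friction proportional to $n$ studied in [1], whose dissipation degenerates at vacuum.

## References

1. F. Li, Y. Mu, D. Wang, *Strong solutions to the compressible Navier–Stokes–Vlasov–Fokker–Planck equations: global existence near the equilibrium and large time behavior*, SIAM J. Math. Anal. 49 (2017); arXiv:1508.07389.
2. A. Mellet, A. Vasseur, *Global weak solutions for a Vlasov–Fokker–Planck/Navier–Stokes system of equations*, Math. Models Methods Appl. Sci. 17 (2007).
3. T. Goudon, L. He, A. Moussa, P. Zhang, *The Navier–Stokes–Vlasov–Fokker–Planck system near equilibrium*, SIAM J. Math. Anal. 42 (2010).
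4. M. Chae, K. Kang, J. Lee, *Global classical solutions for a compressible fluid-particle interaction model*, J. Hyperbolic Differ. Equ. 10 (2013).
5. L. He, *On the global smooth solution to 2-D fluid/particle system*, Discrete Contin. Dyn. Syst. 27 (2010).
6. H.-L. Li, L.-Y. Shou, *Global weak solutions for compressible Navier–Stokes–Vlasov–Fokker–Planck system*, arXiv:2103.16333.
7. D. Dechicha, T. Hmidi, *Weak and strong solutions to Vlasov–Fokker–Planck–Navier–Stokes systems with general equilibria*, arXiv:2612.15252.
8. Y.-P. Choi, R. Shvydkoy, *Finite-energy weak solutions and relaxation for a compressible kinetic–fluid system with locally averaged Brinkman force*, arXiv:2608.13777.
9. E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001).
10. J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).
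11. D. Fang, R. Zi, T. Zhang, *Decay estimates for isentropic compressible Navier–Stokes equations in bounded domain*, arXiv:1104.2516. See also Y.-F. Peng, X. Shi, arXiv:1805.06352, and X. Song, C. Xiong, arXiv:2610.35320.
12. D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré C 35 (2018), and *Compensated integrability. Applications to the Vlasov–Poisson equation and other models in mathematical physics*, arXiv:1803.02641. The form used here is Theorem 1.1 of arXiv:2302.06234.
13. Z. Wang, *A critical density estimate for the Vlasov–Poisson system: energy conservation and moment propagation*, arXiv:2607.26840.
14. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011, Chapter III.
15. S. Mischler, *Kinetic equations with Maxwell boundary conditions*, Ann. Sci. Éc. Norm. Supér. 43 (2010), Section 4.
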